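\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clg}{\mathcal{G}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\clp}{\mathcal{P}}
\newcommand{\clx}{\mathcal{X}}
\newcommand{\il}{\langle}
\newcommand{\ir}{\rangle}
\newcommand{\om}{\omega}
\newcommand{\veps}{\varepsilon}
\newcommand{\Law}{\mathrm{Law}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\allowdisplaybreaks

\begin{document}

\title{Sharp Conditions for Large Deviations of Interacting Diffusions\\ with State Dependent Noise}
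\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider diffusions with Lipschitz coefficients that interact through their empirical measure and through a small common noise. Budhiraja and Conroy proved a large deviation principle for the empirical measure when the coefficient $\sigma$ of the individual noises is bounded and does not depend on the state of the particle. We show that the second hypothesis cannot simply be dropped: the predicted rate function can be wrong, and there may be no large deviation principle at all. We replace it by a structure inequality for $\sigma(x,\mu)$ that involves a modulus $\om$. The large deviation principle holds if $\int_0\om(r)^{-1/2}dr=\infty$ and, when $\sigma$ does not depend on $\mu$, if $\int_0\om(r)^{-2/3}dr=\infty$. Both integral tests are optimal. The result covers uniformly elliptic, kinetic and other degenerate noises, and it requires neither bounded coefficients nor moments of the initial data. The proof uses a feedback approximation of square integrable controls in place of uniqueness for the controlled McKean--Vlasov equation.
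\end{abstract}

\section{Introduction}

This paper concerns the large deviations of the empirical measure $\mu^n\doteq\frac1n\sum_{i=1}^n\delta_{X^n_i}$ of the paths of the system
\begin{equation}\label{eq:sys}
\begin{aligned}
dX^n_i(t)&=b(X^n_i(t),\mu^n(t))\,dt+\sigma(X^n_i(t),\mu^n(t))\,dW_i(t)+\kappa(n)\alpha(X^n_i(t),\mu^n(t))\,dB(t),\\
X^n_i(0)&=x^n_i\in\R^d,\qquad 1\le i\le n,\quad t\in[0,T].
\end{aligned}
\end{equation}
The Brownian motions $W_1,W_2,\ldots$ (of dimension $m$) and $B$ (of dimension $k$) are independent, the coefficients are Lipschitz, and $\sqrt n\kappa(n)\to\lambda\in[0,\infty)$. The expected rate function comes from a control problem. One adds a random drift $u$ to the individual noise and a deterministic drift $\varphi$ to the common noise, which leads to the equation
\begin{equation}\label{eq:mv}
dY(t)=b(Y(t),\nu(t))\,dt+\sigma(Y(t),\nu(t))\,(u(t)\,dt+dW(t))+\alpha(Y(t),\nu(t))\varphi(t)\,dt,\qquad \nu=\Law(Y).
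\end{equation}
The candidate rate $I(\nu)$ is the least quadratic cost of controls that produce $\nu$.

An elementary example shows what can go wrong. Let $f(x)\doteq x^2/(1+x^2)$ and consider
\begin{equation}\label{eq:sin}
dX^n_i(t)=\il f,\mu^n(t)\ir\,dt+\sin(X^n_i(t))\,dW_i(t),\qquad X^n_i(0)=0.
\end{equation}
The particles never move. In the control problem, however, a displacement of size $\eta$ can be magnified to size one, in a time $h$, at a cost of order $h^{-1}\log^2(1/\eta)$. If the drift has size $\eta$, then doing so for a fraction of order $\eta$ of the population doubles the drift. For $h=\sqrt\eta\log(1/\eta)$ both the duration and the total cost of this step are summable over dyadic $\eta$. This suggests that solutions of \eqref{eq:mv} can leave the origin at finite cost, so that $I$ is not the rate function of \eqref{eq:sin}. We prove this in Section \ref{sec:counter}.

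Dawson and G\"artner \cite{dawgar} obtained a large deviation principle (LDP) for nondegenerate diffusions that interact through the drift only, and additive noise can be treated pathwise \cite{cdfm}. Degenerate noise and interaction in $\sigma$ were considered, for $\kappa=0$, by Budhiraja, Dupuis and Fischer \cite{bdf}; see also \cite{fis,bezspi}. Their theorem assumes weak uniqueness for \eqref{eq:mv} with square integrable $u$, and they remark that Lipschitz coefficients have this property. Bezemek and Heldman \cite{bezhel} point out that the proof of uniqueness in \cite[Proposition C.1]{fis} contains a faulty localization. The work closest to ours is that of Budhiraja and Conroy \cite{budcon}, who studied \eqref{eq:sys} with bounded $\sigma$ and $\alpha$. They proved the upper bound for general Lipschitz $\sigma(x,\mu)$. They proved uniqueness, and with it the lower bound, when $\sigma(x,\mu)=\sigma(\mu)$. This is also the verifiable hypothesis listed in \cite{bezhel}, and in a related model with vanishing individual noise its relaxation is posed as an open problem \cite{budcon2}.

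We determine how far this hypothesis can be relaxed, in terms of the inequality
\begin{equation}\label{eq:struct}
\|\sigma(y,\mu)^Tp\|\le\Lambda\big(\|\sigma(x,\mu)^Tp\|+\|p\|\,\om(\|p\|)\big),\qquad p=x-y,\quad \|p\|\le1.
\end{equation}
Every Lipschitz $\sigma$ satisfies \eqref{eq:struct} with $\om(r)=r$. Theorem \ref{thm:ldp} shows that the LDP holds as soon as $\int_0\om^{-1/2}=\infty$, for instance for $\om(r)=r^2$. If $\sigma$ does not depend on $\mu$, then $\int_0\om^{-2/3}=\infty$ is enough. Theorem \ref{thm:sharp} gives a counterexample for every modulus, in a natural class, that fails the relevant test. Theorem \ref{thm:nold} shows that an LDP may fail to exist even if all particles start at one fixed point.

We comment briefly on the proofs. The upper bound follows the weak convergence method of \cite{bdf,budcon}. For bounded controls the lower bound follows from a change of measure and the classical synchronous coupling \cite{szn}. The main new step is the approximation of an arbitrary solution of \eqref{eq:mv} by solutions with bounded controls. Truncating $u$ is not enough, because the few particles with large controls can magnify the truncation error. We replace the large values of $u$ by a feedback that points toward the target path, and we confine the error to a tube whose radius solves an equation of Osgood type. The counterexamples make the doubling argument above rigorous at the level of the $n$ particles. They are related in spirit to Scheutzow's examples of nonuniqueness for McKean--Vlasov equations with locally Lipschitz coefficients \cite{sch}.

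Section \ref{sec:main} states the results. Section \ref{sec:bounds} proves bounds valid for all Lipschitz coefficients, Section \ref{sec:approx} proves the LDP, and Section \ref{sec:counter} contains the counterexamples.

\subsection{Notation and Conventions}

Let $\clx\doteq\clc([0,T]:\R^d)$, with the uniform norm $\|\cdot\|_\infty$. For a Polish space $S$, the space $\clp(S)$ of probability measures has the weak topology. It is metrized by $d_{BL}(\mu,\nu)\doteq\sup|\il g,\mu\ir-\il g,\nu\ir|$, where $\il g,\mu\ir\doteq\int g\,d\mu$ and the supremum is over $1$-Lipschitz $g$ with $|g|\le1$. The time $t$ marginal of $\nu\in\clp(\clx)$ is $\nu(t)$. Matrices carry the Hilbert--Schmidt norm, filtrations satisfy the usual conditions, and $\inf\emptyset=\infty$. A rate function has compact level sets, and all LDPs have speed $n$. We write $R(\cdot\|\cdot)$ for relative entropy and use the standard inequality
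\begin{equation}\label{eq:ent}
\log P(A)\ge-\frac{R(\tilde P\|P)+\log2}{\tilde P(A)}\qquad\mbox{whenever }\tilde P(A)>0.
\end{equation}

\section{Main Results}\label{sec:main}

\subsection{Bounds for Lipschitz Coefficients}

The following two conditions are in force throughout.

\begin{condition}\label{c:init}
The measures $\frac1n\sum_{i=1}^n\delta_{x^n_i}$ converge weakly to some $\xi_0\in\clp(\R^d)$. Also $\kappa(n)\ge0$ and $\sqrt n\kappa(n)\to\lambda\in[0,\infty)$.
\end{condition}

\begin{condition}\label{c:lip}
The maps $b,\sigma,\alpha$ from $\R^d\times\clp(\R^d)$ to $\R^d$, $\R^{d\times m}$, $\R^{d\times k}$ are Lipschitz, with constant $K$, for the metric $\|x-y\|+d_{BL}(\mu,\nu)$.
\end{condition}

Since $d_{BL}\le2$, we may enlarge $K$ so that each coefficient is bounded by $K(1+\|x\|)$.

Call $(Y,u,W,\varphi)$ \emph{admissible} if, on some filtered probability space, $W$ is a Brownian motion, $u$ is progressively measurable, $\varphi\in L^2([0,T]:\R^k)$ is nonrandom, $Y$ is an adapted solution of \eqref{eq:mv} with $Y(0)\sim\xi_0$, and the cost
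\[
J(u,\varphi)\doteq\frac12E\int_0^T\|u(t)\|^2dt+\frac1{2\lambda^2}\int_0^T\|\varphi(t)\|^2dt
\]
is finite. If $\lambda=0$ we require $\varphi=0$ and omit the second term. For $\nu\in\clp(\clx)$ let
\[
I(\nu)\doteq\inf\{J(u,\varphi):(Y,u,W,\varphi)\mbox{ is admissible and }\Law(Y)=\nu\}.
\]
This is the rate function of \cite{budcon}: by Jensen's inequality, the relaxed controls used there may be replaced by their means. Let $I_b(\nu)$ be the same infimum taken over bounded $u$ only, and let $I_*$ be the lower semicontinuous envelope of $I_b$.

\begin{theorem}\label{thm:bounds}
Suppose that Conditions \ref{c:init} and \ref{c:lip} hold. Then $I$ is a rate function, $I\le I_*$, and for all closed $F$ and open $G$ in $\clp(\clx)$,
\[
\limsup_{n\to\infty}\frac1n\log P(\mu^n\in F)\le-\inf_FI,\qquad
\liminf_{n\to\infty}\frac1n\log P(\mu^n\in G)\ge-\inf_GI_*.
\]
\end{theorem}

\subsection{The Large Deviation Principle}

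For $\gamma\in\{2,3/2\}$ let $\clm_\gamma$ be the class of functions $\om:[0,1]\to[0,1]$ with $\om(0)=0$ and $\om(1)=1$ such that, on $(0,1]$, $\om(r)/r$ is nondecreasing and $\om(r)/r^\gamma$ is nonincreasing. Such a function is increasing, is Lipschitz with constant $2$, and satisfies $r^2\le\om(r)\le r$.

\begin{condition}\label{c:struct}
Either $\gamma=2$, or $\gamma=3/2$ and $\sigma$ does not depend on $\mu$. There are $\Lambda\ge1$ and $\om\in\clm_\gamma$ such that \eqref{eq:struct} holds for all $\mu\in\clp(\R^d)$ and all $x,y\in\R^d$ with $\|x-y\|\le1$, and
\begin{equation}\label{eq:osgood}
\int_0^1\frac{dr}{\om(r)^{1/\gamma}}=\infty.
\end{equation}
\end{condition}

\begin{theorem}\label{thm:ldp}
Suppose that Conditions \ref{c:init}, \ref{c:lip} and \ref{c:struct} hold. Then $I_*=I$, and $\{\mu^n\}$ satisfies an LDP on $\clp(\clx)$ with rate function $I$.
\end{theorem}

\begin{remark}\label{rem:ex}
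Condition \ref{c:struct} holds with $\gamma=2$ and $\om(r)=r^2$ for each of the following Lipschitz coefficients.
\begin{enumerate}[(a)]
\item $\sigma(x,\mu)=\sigma(\mu)$.
\item There are an orthogonal projection $\Pi$ and $c>0$ with $\sigma\sigma^T\ge c^2\Pi$, and either $\sigma=\Pi\sigma$ or $\sigma(x,\mu)=\sigma(\Pi x,\mu)$. In both cases
\[
\|(\sigma(y,\mu)-\sigma(x,\mu))^Tp\|\le K\|p\|\,\|\Pi p\|\le (K/c)\|\sigma(x,\mu)^Tp\|.
\]
The choice $\Pi=\mathrm{Id}$ gives every uniformly elliptic $\sigma(x,\mu)$. The first alternative covers kinetic models. The second covers the Grushin fields $\partial_1,x_1\partial_2$ and the Heisenberg fields $\partial_1,\partial_2+x_1\partial_3$.
\item $\sigma$ is diagonal, with nonnegative entries whose gradients in $x$ are Lipschitz in $x$, uniformly in $\mu$. Indeed, each entry $s$ satisfies $s(y)\le s(y)+s(2x-y)\le2s(x)+C\|x-y\|^2$.
\end{enumerate}
\end{remark}

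\begin{remark}
By (a), Theorem \ref{thm:ldp} contains Theorems 2.1(2) and 2.3(i) of \cite{budcon}. Those results also assume that $\sigma$ and $\alpha$ are bounded, that the initial data have bounded second moments, and that $\frac1n\sum_ig(x^n_i)\to\il g,\xi_0\ir$ for every $\xi_0$-integrable $g$. The last assumption forces $\xi_0$ to be purely atomic, as one sees by taking for $g$ the indicator of the set of all the $x^n_i$.
\end{remark}

\subsection{Optimality}

Recall that $f(x)=x^2/(1+x^2)$, and let $\mathbf0$ denote the zero path.

\begin{theorem}\label{thm:sharp}
Let $d=m=1$, $\alpha=0$ and $\xi_0=\delta_0$, and take one of the following pairs of coefficients.
\begin{enumerate}[(a)]
\item $b=0$ and $\sigma(x,\mu)=\om(|x|\wedge1)+\il f,\mu\ir$, where $\om\in\clm_2$ and $\int_0^1\om^{-1/2}<\infty$.
\item $b=\il f,\mu\ir$ and $\sigma(x)=\om(|x|\wedge1)$, where $\om\in\clm_{3/2}$ and $\int_0^1\om^{-2/3}<\infty$.
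\item $b=\il f,\mu\ir$, and $\sigma(x)$ is Lipschitz with $\sigma(0)=0$ and $\sigma'(0)\ne0$.
\end{enumerate}
In (a) and (b) the coefficients are bounded and Lipschitz and satisfy \eqref{eq:struct} with the given $\om$. In all three cases the following hold.
\begin{enumerate}
\item If $x^n_i=0$ for all $i,n$, then $\mu^n=\delta_{\mathbf0}$ a.s., whereas $\inf_{\nu\ne\delta_{\mathbf0}}I(\nu)=0$. Thus the lower bound with rate function $I$ is false.
\item There is an $x_*>0$ such that, if $x^n_1=x_*$ for even $n$ and all other initial values are $0$, then $\{\mu^n\}$ does not satisfy an LDP with any rate function.
\end{enumerate}
\end{theorem}

Hence, for a given $\om\in\clm_\gamma$, the test \eqref{eq:osgood} is necessary and sufficient for the LDP to hold for all systems that meet the other requirements of Theorem \ref{thm:ldp}. For example, the LDP always holds for $\om(r)=r^2(1+\beta^{-1}\log(1/r))^\beta$ with $0<\beta\le2$, and it can fail for each $\beta>2$. The next result shows that nonexistence of an LDP is not merely an effect of oscillating initial data.

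\begin{theorem}\label{thm:nold}
There are bounded Lipschitz coefficients, with $d=4$ and $m=k=1$, and a point $x_0\in\R^4$ such that, for $\kappa(n)=n^{-1/2}$ and $x^n_i=x_0$ for all $i,n$, the sequence $\{\mu^n\}$ does not satisfy an LDP with any rate function.
\end{theorem}

In one dimension we obtain a criterion for an individual diffusion coefficient.

\begin{corollary}\label{cor:one}
Let $d=m=1$, and let $\sigma=\sigma(x)$ be Lipschitz with a $\frac12$-H\"older derivative. The LDP with rate function $I$ holds for all $b,\alpha,\kappa$ and initial data satisfying Conditions \ref{c:init} and \ref{c:lip} if and only if there is no $x$ with $\sigma(x)=0$ and $\sigma'(x)\ne0$.
\end{corollary}

\begin{proof}
Necessity is Theorem \ref{thm:sharp}(c), after a translation. If $\sigma'$ vanishes at every zero of $\sigma$, then $|\sigma|$ also has a $\frac12$-H\"older derivative. As in Remark \ref{rem:ex}(c), $|\sigma(y)|\le2|\sigma(x)|+C|x-y|^{3/2}$. So Condition \ref{c:struct} holds with $\gamma=3/2$ and $\om(r)=r^{3/2}$.
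\end{proof}

\begin{remark}
\begin{enumerate}[(a)]
\item The system \eqref{eq:sin}, with any $\kappa$, satisfies every hypothesis of \cite[Theorem 2.1]{budcon} on the coefficients and initial data except $\sigma=\sigma(\mu)$. For this system there is an admissible $(Y,u,W,0)$ with $\Law(Y)\ne\delta_{\mathbf0}$, and $(\mathbf0,u,W,0)$ is admissible as well. So weak uniqueness for \eqref{eq:mv} can fail for smooth bounded Lipschitz coefficients, contrary to the remark that follows assumption (A5) in \cite{bdf}. The theorem of \cite{bdf}, which assumes uniqueness, is not affected.
\item It is the modulus in Condition \ref{c:struct} that is shown to be optimal. Outside Corollary \ref{cor:one} we do not claim that the condition is necessary for each individual $\sigma$. The weighted empirical measures of \cite{budcon} are not treated here.
\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{thm:bounds}}\label{sec:bounds}

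For progressively measurable controls $u_1,\ldots,u_n,v$ consider the system
\begin{equation}\label{eq:contr}
d\bar X^n_i=b(\bar X^n_i,\bar\mu^n(t))\,dt+\sigma(\bar X^n_i,\bar\mu^n(t))\,(u_i\,dt+dW_i)+\alpha(\bar X^n_i,\bar\mu^n(t))\,(v\,dt+\kappa(n)\,dB),
\end{equation}
where $\bar X^n_i(0)=x^n_i$ and $\bar\mu^n\doteq\frac1n\sum_i\delta_{\bar X^n_i}$. The variational formula of \cite{boudup,buddup}, applied as in \cite[Theorem 3.1]{budcon}, states that for bounded continuous $\Phi:\clp(\clx)\to\R$,
\begin{equation}\label{eq:rep}
-\frac1n\log Ee^{-n\Phi(\mu^n)}=\inf E\Big[\frac1{2n}\sum_{i=1}^n\int_0^T\|u_i\|^2dt+\frac1{2n}\int_0^T\|\hat v\|^2dt+\Phi(\bar\mu^n)\Big].
\end{equation}
Here $v=\kappa(n)\hat v$, and the infimum is over progressively measurable $(u,\hat v)$ whose $L^2[0,T]$ norm is a bounded random variable.

\subsection{Upper Bound and Rate Function Property}

We give the argument because our hypotheses are weaker than those of \cite{budcon}. For a continuous path $U$ let $\cle(U)\doteq\int_0^T\|\dot U\|^2dt$ if $U$ is absolutely continuous with $U(0)=0$, and $\cle(U)\doteq\infty$ otherwise. This function has compact level sets. Denote the coordinates on $\clx\times\clc([0,T]:\R^m)^2$ by $(Y,U,W)$.

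\begin{lemma}\label{lem:tight}
Let $(u^n,v^n)$ be controls, let $U^n_i\doteq\int_0^\cdot u^n_i\,dt$ and $V^n\doteq\int_0^\cdot v^n\,dt$, and suppose that $E[\frac1n\sum_i\cle(U^n_i)+\cle(V^n)]$ is bounded in $n$. Let $Q^n\doteq\frac1n\sum_i\delta_{(\bar X^n_i,U^n_i,W_i)}$. Then $\{(Q^n,V^n)\}$ is tight, and every limit point $(Q,V)$ has the following properties a.s.: $\cle(V)+E_Q\cle(U)<\infty$, and under $Q$ the process $W$ is a Brownian motion for the canonical filtration, $Y(0)\sim\xi_0$, and \eqref{eq:mv} holds with $u=\dot U$ and $\varphi=\dot V$.
\end{lemma}

\begin{proof}
Let $\iota$ be uniform on $\{1,\ldots,n\}$ and independent of everything else. By It\^o's formula, $\log(1+\|\bar X^n_\iota\|^2)$ has a drift bounded by $C(1+\|u^n_\iota\|+\|v^n\|)$ and a martingale part with bounded integrands. So $\|\bar X^n_\iota\|_\infty$ is bounded in probability, uniformly in $n$. Until $\bar X^n_\iota$ leaves a fixed ball, its increments are those of a path with bounded expected $\cle$ plus a martingale with bounded integrands. Therefore $\{(\bar X^n_\iota,U^n_\iota,W_\iota)\}$ is tight. These triples have laws $EQ^n$, so $\{Q^n\}$ is tight. Tightness of $\{V^n\}$ is clear. Let $(Q,V)$ be a limit point. Finiteness of the energies follows from Fatou's lemma, and the initial law is given by Condition \ref{c:init}.

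Let $s<t$ and $\theta\in\R^m$, and let $\Psi$ be a bounded continuous function of the paths up to time $s$. The quantity
\[
E_{Q^n}\Big[\Psi\,\Big(e^{\mathrm i\il\theta,W(t)-W(s)\ir}-e^{-\|\theta\|^2(t-s)/2}\Big)\Big]
\]
is an average of $n$ bounded orthogonal random variables, and it is a continuous function of $Q^n$. Hence it vanishes a.s.\ with $Q$ in place of $Q^n$. A countable family of such identities gives the Brownian property.

For $\ell\in\N$ let $\underline s$ be $s$ rounded down to a multiple of $T/\ell$. Write $\nu$ for the law of $Y$ under $Q$ and set
\[
D_\ell(t)\doteq Y(t)-Y(0)-\int_0^t\Big[b(Y(\underline s),\nu(\underline s))\,ds+\sigma(Y(\underline s),\nu(\underline s))\,d(U+W)(s)+\alpha(Y(\underline s),\nu(\underline s))\,dV(s)\Big].
\]
The integrals are finite sums, so $\Gamma_\ell(Q,V)\doteq E_Q[\|D_\ell\|_\infty\wedge1]$ is a continuous function of $(Q,V)$. Let $o_i$ be the modulus of continuity of $\bar X^n_i$ at scale $T/\ell$. Replacing $s$ by $\underline s$ changes the coefficients in the equation for $\bar X^n_\iota$ by at most $K(o_\iota+\frac1n\sum_j(o_j\wedge2))$. By tightness this tends to $0$ in probability as $\ell\to\infty$, uniformly in $n$. So do the resulting changes in the integrals, since the controls are bounded in $L^2$. The integral against $\kappa(n)\,dB$ tends to $0$ in probability as $n\to\infty$. Thus $\lim_\ell\limsup_nE\Gamma_\ell(Q^n,V^n)=0$, and so $E\Gamma_\ell(Q,V)\to0$. For a.e.\ $(Q,V)$, the process $D_\ell$ converges uniformly in $Q$-probability to the difference of the two sides of the integral form of \eqref{eq:mv}. This difference must therefore vanish.
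\end{proof}

Take controls that are within $1/n$ of the infimum in \eqref{eq:rep}. Their costs are at most $2\|\Phi\|_\infty+1$, so $E\cle(V^n)\le Cn\kappa(n)^2$. Lemma \ref{lem:tight} applies, and $V=0$ if $\lambda=0$. Pass to a subsequence that realizes the lower limit of \eqref{eq:rep} and along which $(Q^n,V^n)$ converges. Fatou's lemma and the lemma above give
\[
\liminf_{n\to\infty}-\frac1n\log Ee^{-n\Phi(\mu^n)}\ge\inf_{\nu\in\clp(\clx)}[\Phi(\nu)+I(\nu)].
\]

Next let $I(\nu_n)\le c$ for all $n$, and choose admissible $(Y^n,u^n,W^n,\varphi^n)$ with $\Law(Y^n)=\nu_n$ and cost at most $c+1/n$. The proof of Lemma \ref{lem:tight} applies to the nonrandom pairs $Q^n\doteq\Law(Y^n,\int_0^\cdot u^n,W^n)$ and $V^n\doteq\int_0^\cdot\varphi^n$, with expectations in place of particle averages. A limit point is admissible and has cost at most $c$. So $I$ is a rate function, and the last display is equivalent to the upper bound for closed sets \cite[Section 1.2]{dupell}. Since $I$ is lower semicontinuous and $I\le I_b$, we also have $I\le I_*$.

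\subsection{Lower Bound}

For open $G$ we have $\inf_GI_*=\inf_GI_b$. So fix an admissible $(Y,u,W,\varphi)$ with bounded $u$ and $\nu\doteq\Law(Y)\in G$. On a product space with probability $\tilde P$ and the product filtration, take independent copies $(Y_i,u_i,W_i)$ and an independent Brownian motion $B$. Choose an $\clf_0$-measurable permutation $\pi_n$ that minimizes
\[
\frac1n\sum_{i=1}^n\|x^n_{\pi_n(i)}-Y_i(0)\|\wedge1.
\]
The minimum is a transport distance between two empirical measures that converge weakly to $\xi_0$, so it tends to $0$ a.s. Solve \eqref{eq:contr} with initial values $x^n_{\pi_n(i)}$, controls $u_i$, and $v=\varphi$. Let
\[
\Delta_i\doteq\bar X^n_i-Y_i,\qquad\clg\doteq\{i\le n:\|\Delta_i(0)\|\le1,\ \|Y_i(0)\|\le n^{1/4}\},\qquad
g_n(t)\doteq\frac1n\tilde E\sum_{i\in\clg}\sup_{s\le t}\|\Delta_i(s)\|^2.
\]
The set $\clg$ is $\clf_0$-measurable, $|\clg|/n\to1$ in probability, and $g_n(0)\to0$. By linear growth, $\tilde E[1_{\{i\in\clg\}}(\|\bar X^n_i\|_\infty^2+\|Y_i\|_\infty^2)]\le C\sqrt n$. So $g_n$ is finite, and the common noise contributes at most $C\kappa(n)^2\sqrt n\to0$ to it. Moreover,
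\[
d_{BL}(\bar\mu^n(s),\nu(s))\le\frac1n\sum_{i\in\clg}\|\Delta_i(s)\|+2\Big(1-\frac{|\clg|}n\Big)+d_{BL}\Big(\frac1n\sum_{i=1}^n\delta_{Y_i},\nu\Big),
\]
and the last two terms tend to $0$ in $L^2$. Since $u$ is bounded, Condition \ref{c:lip} and Doob's inequality give
\[
g_n(t)\le o(1)+C\int_0^t(1+\|\varphi(s)\|^2)g_n(s)\,ds,
\]
with $o(1)$ uniform in $t$. Hence $g_n(T)\to0$, and $\tilde P(\bar\mu^n\in G)\to1$.

By Girsanov's theorem there is a measure $P$ under which $W_i+\int_0^\cdot u_i\,dt$, $i\le n$, and $B+\kappa(n)^{-1}\int_0^\cdot\varphi\,dt$ are independent Brownian motions ($B$ is not shifted if $\lambda=0$). It satisfies $\frac1nR(\tilde P\|P)\to J(u,\varphi)$. Under $P$ the measure $\bar\mu^n$ has the law of $\mu^n$, since an $\clf_0$-measurable relabeling of the particles does not affect that law. Now \eqref{eq:ent} yields $\liminf_n\frac1n\log P(\mu^n\in G)\ge-J(u,\varphi)$. \hfill\qed

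\section{Proof of Theorem \ref{thm:ldp}}\label{sec:approx}

Fix an admissible $(Y,u,W,\varphi)$ with $\Law(Y)=\nu$, and fix $R\ge1$. We will show that
\begin{equation}\label{eq:goal}
I_*(\nu)\le J(u,\varphi)+\frac{\Lambda^2}2E\int_0^T\|u\|^21_{\{\|u\|>R\}}\,dt.
\end{equation}
Letting $R\to\infty$ then gives $I_*\le I$, and the theorem follows from Theorem \ref{thm:bounds}. Define the integrable function
\[
a(t)\doteq1+\|\varphi(t)\|^2+E\|u(t)\|^2.
\]
The construction has four parameters $M\ge1$, $r_0\in(0,1)$, $L\ge1$ and $N>R$, which will be chosen in this order. In this section $C$ denotes constants that depend only on $K,\Lambda,R,T$ and $\int_0^Ta\,dt$.

\subsection{Choice of Scales}

Let $\psi(r)\doteq\max\{\om(r)^{1/\gamma},\,r\log(e/r)\}$. We claim that $\int_0^1dr/\psi(r)=\infty$. This integral equals $\int_0^\infty\min\{c(s),(1+s)^{-1}\}\,ds$, where $c(s)\doteq e^{-s}\om(e^{-s})^{-1/\gamma}$ is nonincreasing and, by \eqref{eq:osgood}, not integrable. An integrable nonincreasing function is $o(1/s)$. So if the minimum were integrable, it would equal $c(s)$ for all large $s$, which is a contradiction.

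It follows that, for fixed $M$ and small $r_0$, the equation
\[
\dot r(t)=Ma(t)\psi(r(t)),\qquad r(0)=r_0,
\]
has an increasing solution $r:[0,T]\to(0,1)$, and that $r(T)\to0$ as $r_0\to0$. Define the functions of time
\[
w\doteq\om(r),\qquad\eta\doteq w^{2-2/\gamma},\qquad q\doteq\dot r/r.
\]
Thus $\eta=w$ if $\gamma=2$, and $\eta=w^{2/3}$ if $\gamma=3/2$. We will use $r$ as a bound for the error along a path, and $\eta$ as a bound for the error in the law.

\begin{lemma}\label{lem:scales}
We have $r^2\le w\le r\wedge\eta$ and $q\ge Ma\max\{\log(e/r),\eta/r\}$. For $t\in[0,T]$,
\[
\int_0^ta\eta^2\,ds\le\frac{\eta(t)^2}M,\qquad\int_0^t\frac{aw^2}{qr^2}\,ds\le\frac{2\eta(t)}{M^2}.
\]
\end{lemma}

\begin{proof}
The first statements follow from the definitions and from $\eta\le w^{1/\gamma}\le\psi(r)$. Since $w/r$ is nondecreasing in time, $\dot w\ge qw$, and hence $\dot\eta\ge\frac23q\eta$ a.e. Therefore
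\[
a\eta^2\le\frac{q\eta^2}M\le\frac{3\eta\dot\eta}{2M},\qquad
\frac{aw^2}{qr^2}=\frac{q\,w^2}{M^2a\,\psi(r)^2}\le\frac{q\eta}{M^2}\le\frac{3\dot\eta}{2M^2}.
\]
Integration completes the proof.
\end{proof}

\subsection{The Approximating Control}

Let $\pi$ be the projection of $\R^m$ onto its closed unit ball, and let $\chi(p)\doteq1\wedge(2-\|p\|)^+$. Set
\[
\zeta\doteq\inf\{t:\|Y(t)\|\ge L\},\qquad g(t,x)\doteq\sigma(x,\nu(t))^T(x-Y(t)),
\]
and define the random feedback
\[
c(t,x)\doteq u(t)1_{\{\|u(t)\|\le R\}}-\Lambda\|u(t)\|\,1_{\{R<\|u(t)\|\le N,\ t<\zeta\}}\,\chi(x-Y(t))\,\pi(Ng(t,x)).
\]
It is bounded, and its second term vanishes for $\|x\|\ge L+2$. So $(x,\mu)\mapsto\sigma(x,\mu)c(t,x)$ is Lipschitz with a nonrandom constant. There is therefore a solution of
\[
dX=b(X,\mu(t))\,dt+\sigma(X,\mu(t))\,(c(t,X)\,dt+dW)+\alpha(X,\mu(t))\varphi\,dt,\qquad X(0)=Y(0),\quad\mu=\Law(X).
\]
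Indeed, the solutions $X,X'$ for two frozen flows $\mu,\mu'$ satisfy $E\|X(t)-X'(t)\|^2\le C'\int_0^ta\,d_{BL}(\mu(s),\mu'(s))^2ds$ for some $C'<\infty$, so Picard iteration converges in $\clc([0,T]:\clp(\R^d))$.

Let $\tilde u(t)\doteq c(t,X(t))$. Then $(X,\tilde u,W,\varphi)$ is admissible, $\tilde u$ is bounded, $\|\tilde u\|\le\Lambda\|u\|$, and $J(\tilde u,\varphi)$ is at most the right side of \eqref{eq:goal}. It remains to show that $d_{BL}(\mu,\nu)$ can be made arbitrarily small.

Let $\Delta\doteq X-Y$ and $\delta(t)\doteq d_{BL}(\mu(t),\nu(t))$. The function $\delta$ is continuous and $\delta(0)=0$. Define
\[
t^*\doteq T\wedge\inf\{t:\delta(t)\ge\eta(t)\},\qquad\tau\doteq\inf\{t:\|\Delta(t)\|\ge r(t)\},
\]
and note that $t^*$ is nonrandom. Finally, let
\[
\epsilon_N(t)\doteq\frac\Lambda N\|u(t)\|+K(1+L)\|u(t)\|1_{\{\|u(t)\|>N\}},\qquad\bar\epsilon_N\doteq E\int_0^T\epsilon_N(t)\,dt.
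\]
For fixed $L$ we have $\bar\epsilon_N\to0$ as $N\to\infty$.

\begin{lemma}\label{lem:ito}
On $[0,t^*\wedge\tau\wedge\zeta]$ we have $d\|\Delta\|^2=D\,dt+dS$, where $S$ is a continuous martingale and
\begin{equation}\label{eq:D}
D\le C\big(a\|\Delta\|^2+a\eta\|\Delta\|+w\|u\|\,\|\Delta\|+w^2\big)+2\epsilon_N,\qquad
d\il S\ir\le C\|\Delta\|^2(\|\Delta\|+w)^2dt.
\end{equation}
\end{lemma}

\begin{proof}
On this interval $\|\Delta\|\le r\le1$ and $\delta\le\eta$. Replacing $\mu(t)$ by $\nu(t)$ changes $b$ and $\alpha$ by at most $K\eta$. It changes $\sigma$ by at most $Kw$: if $\gamma=2$ then $\eta=w$, and if $\gamma=3/2$ there is no change. By It\^o's formula, Condition \ref{c:lip} and $\|\tilde u\|\le\Lambda\|u\|$, it is enough to check that
\begin{equation}\label{eq:radial}
\il\Delta,\sigma(X,\nu(t))\tilde u-\sigma(Y,\nu(t))u\ir\le KR\|\Delta\|^2+\Lambda w\|u\|\,\|\Delta\|+\epsilon_N.
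\end{equation}
If $\|u\|\le R$, then $\tilde u=u$ and the left side is at most $KR\|\Delta\|^2$. If $\|u\|>N$, then $\tilde u=0$ and the left side is at most $K(1+L)\|u\|$. In the remaining case write $g=g(t,X)$. Since $\il g,\pi(Ng)\ir\ge\|g\|-1/N$, the left side is at most
\[
-\Lambda\|u\|\big(\|g\|-1/N\big)+\|u\|\,\|\sigma(Y,\nu(t))^T\Delta\|.
\]
By \eqref{eq:struct}, $\|\sigma(Y,\nu(t))^T\Delta\|\le\Lambda(\|g\|+w\|\Delta\|)$. The terms in $\|g\|$ cancel, and \eqref{eq:radial} follows.
\end{proof}

\subsection{Estimates in the Tube}

\begin{lemma}\label{lem:tube}
There is a constant $C$ such that, if $M\ge C$, then for all $t\le t^*$,
\begin{align}
E\|\Delta(t\wedge\tau\wedge\zeta)\|^2&\le C\big(\eta(t)^2/M+\bar\epsilon_N\big),\label{eq:L2}\\
P(\tau\le t\wedge\zeta)&\le3r(t)\eta(t)+C\big(\eta(t)/M^2+\bar\epsilon_N/r_0^2\big).\label{eq:exit}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:D} and $w\le\eta$, we have $D\le C(a\|\Delta\|^2+\eta^2(a+\|u\|^2))+2\epsilon_N$. Take expectations and use $E\|u\|^2\le a$. Lemma \ref{lem:scales} and Gronwall's inequality then give \eqref{eq:L2}.

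For \eqref{eq:exit}, let $Z\doteq\|\Delta\|^2/r^2$, and fix a $\clc^2$ function $\phi$ on $[0,1]$ that equals the logarithm on $[\frac14,1]$. Stop $\phi(Z)$ at $t^*\wedge\tau\wedge\zeta$, and let $\tilde S$ be its martingale part. By \eqref{eq:D} and $w\le r$, we have $d\il\tilde S\ir\le C\,dt$. When $Z\in[\frac14,1]$, concavity of the logarithm shows that the drift of $\phi(Z)$ is at most
\[
\frac D{\|\Delta\|^2}-2q\le C\Big(a+\frac{a\eta}r+\frac{w\|u\|}r\Big)+\frac{8\epsilon_N}{r_0^2}-2q.
\]
For large $M$, Lemma \ref{lem:scales} gives $C(a+a\eta/r)\le q/2$. Also $Cw\|u\|/r\le q/2+C^2w^2\|u\|^2/(2qr^2)$. So the drift is at most $-q+\Xi$, where
\[
\Xi\doteq\frac{Cw^2\|u\|^2}{qr^2}+\frac{8\epsilon_N}{r_0^2},\qquad
E\int_0^t\Xi\,ds\le C\Big(\frac{\eta(t)}{M^2}+\frac{\bar\epsilon_N}{r_0^2}\Big)
\]
by Lemma \ref{lem:scales}. On the event $\{\tau\le t\wedge\zeta\}$, let $s_0$ be the last time before $\tau$ at which $Z=\frac14$. It\^o's formula, read pathwise on $[s_0,\tau]$, gives
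\begin{equation}\label{eq:exc}
\log4\le-\log\frac{r(\tau)}{r(s_0)}+\tilde S(\tau)-\tilde S(s_0)+\int_0^t\Xi\,ds.
\end{equation}

For $j\ge1$ consider the nonrandom interval $T_j\doteq\{s\in[0,T]:e^{-j}\le r(s)\le e^{1-j}\}$. On it $q\ge Mj$, while $\int_{T_j}q\,ds\le1$. So its length is at most $1/(Mj)$. By the exponential martingale inequality, the oscillation of $\tilde S$ on $T_j$ exceeds $\frac14$ with probability at most $2e^{-Mj/C}$, which is at most $2e^{-3j}$ for large $M$. The intervals that meet $[0,t]$ have $e^{-j}\le r(t)$. Hence, outside an event of probability at most $3r(t)^3\le3r(t)\eta(t)$, the oscillation is at most $\frac14$ on each of them.

The interval $[s_0,\tau]$ is covered by at most $2+\log(r(\tau)/r(s_0))$ of the $T_j$. So, outside the exceptional event, \eqref{eq:exc} implies $\int_0^t\Xi\,ds\ge\log4-\frac12>\frac12$. Markov's inequality now gives \eqref{eq:exit}.
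\end{proof}

We can now finish the proof of \eqref{eq:goal}. For $t\le t^*$, Lemma \ref{lem:tube} gives
\begin{equation}\label{eq:boot}
\begin{aligned}
\delta(t)\le E[\|\Delta(t)\|\wedge2]&\le E\|\Delta(t\wedge\tau\wedge\zeta)\|+2P(\tau\wedge\zeta\le t)\\
&\le\big(CM^{-1/2}+6r(T)\big)\eta(t)+2P(\zeta\le T)+C\big(\bar\epsilon_N^{1/2}+\bar\epsilon_N/r_0^2\big).
\end{aligned}
\end{equation}
Fix $M$ so large that Lemma \ref{lem:tube} applies and $CM^{-1/2}\le\frac18$. Take any $r_0$ so small that $6r(T)\le\frac18$. Then choose $L$, and finally $N$, so that each of the last two terms in \eqref{eq:boot} is at most $\eta(0)/8$. The right side of \eqref{eq:boot} is then at most $\eta(t)/2$ on $[0,t^*]$. By continuity $t^*=T$, and \eqref{eq:boot} also shows that $2P(\tau\le T)\le\eta(T)/2$. Therefore
\[
d_{BL}(\mu,\nu)\le E[\|\Delta\|_\infty\wedge2]\le r(T)+\eta(T),
\]
which tends to $0$ as $r_0\to0$. This proves \eqref{eq:goal} and the theorem. \hfill\qed

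\section{Proof of Theorems \ref{thm:sharp} and \ref{thm:nold}}\label{sec:counter}

\subsection{Growth from a Single Particle}

Let $\om\in\clm_\gamma$ satisfy $\int_0^1\om^{-1/\gamma}<\infty$. For a constant $\theta\in[0,1]$ put $H(t)\doteq\theta+\frac1n\sum_{i=1}^nf(X_i(t))$. We treat two systems together:
\begin{align}
dX_i&=\big(\om(|X_i|\wedge1)+H\big)\,dW_i&&(\gamma=2),\label{eq:A}\\
dX_i&=H\,dt+s(X_i)\,dW_i,\qquad X_i(0)\ge0&&(\gamma=3/2).\label{eq:B}
\end{align}
In \eqref{eq:B}, $s$ is Lipschitz and $c_0\om\le s\le\om/c_0$ on $[0,x_*]$, for some $c_0\in(0,\frac12]$ and $x_*\in(0,1]$. Since $s(0)=0$, the equation for $X_i$ can be read as a linear equation with bounded coefficients and a nonnegative source, so $X_i\ge0$ at all times. For \eqref{eq:A} we set $c_0\doteq\frac12$ and $x_*\doteq1$. Let $f_*\doteq f(x_*)$.

\begin{lemma}\label{lem:cascade}
For every $\veps>0$ there are $c>0$ and $n_0\in\N$ such that, for all $n\ge n_0$, all $\theta\in[0,1]$ and all initial values with $H(0)\ge f_*/n$,
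\[
P\Big(\sup_{t\le\veps}H(t)\ge c\Big)\ge e^{-\veps n}.
\]
\end{lemma}

\begin{proof}
Let $\beta\doteq1$ for \eqref{eq:A} and $\beta\doteq3/2$ for \eqref{eq:B}. For $\eta>0$ define
\[
\Phi_\eta(x)\doteq\int_0^x\frac{dy}{\om(y)+\eta^\beta}\quad(0\le x\le1),\qquad h(\eta)\doteq\frac{32}{c_0}\sqrt\eta\,\Phi_\eta(1).
\]
For $w\in(0,1]$, splitting the following sum where $(2^{-j}\eta)^\beta$ crosses $w$ gives
\[
\sum_{j\ge0}\frac{(2^{-j}\eta)^{1/2}}{w+(2^{-j}\eta)^\beta}\le C\min\{w^{-1/\gamma},\sqrt\eta/w\}.
\]
By dominated convergence,
\begin{equation}\label{eq:sum}
\Sigma(\eta)\doteq\sum_{j\ge0}h(2^{-j}\eta)\to0\qquad\mbox{as }\eta\to0.
\end{equation}
We claim that there is an $\eta_0>0$, not depending on $n$ or $\theta$, such that whenever $H(0)=\eta\in[f_*/n,\eta_0]$,
\begin{equation}\label{eq:step}
P\big(H\mbox{ reaches }2\eta\mbox{ by time }h(\eta)\big)\ge2^{-8}\exp\{-512\,nh(\eta)/f_*\}.
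\end{equation}
Given the claim, choose $c\le\eta_0$ with $\Sigma(\eta)\le\veps f_*/1024$ for all $\eta\le c$. Apply \eqref{eq:step} and the strong Markov property repeatedly, until $H$ reaches $c$. This takes at most $1+\log_2(n/f_*)$ doublings, whose allotted times sum to at most $\veps f_*/1024$. The probability that all of them succeed is at least $e^{-\veps n/2-C(1+\log n)}$, and the lemma follows.

To prove \eqref{eq:step}, write $h=h(\eta)$ and let
\[
N\doteq\lceil64n\eta/f_*\rceil,\qquad\tau_i\doteq\inf\{t:|X_i(t)|\ge x_*\},\qquad\varsigma\doteq h\wedge\inf\{t:H(t)\notin(\eta/2,2\eta)\}.
\]
Then $N\le128n\eta/f_*$, and $N\le n$ if $\eta_0$ is small. Let $\tilde P$ be the equivalent measure under which, for each $i\le N$, $W_i$ acquires the drift $\eta^{-1/2}\,\mathrm{sgn}(X_i)1_{\{t<\tau_i\wedge h\}}$, where $\mathrm{sgn}(0)\doteq1$. By Girsanov's theorem,
\begin{equation}\label{eq:cost}
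R(\tilde P\|P)\le\frac{Nh}{2\eta}\le\frac{64nh}{f_*}.
\end{equation}

Under $\tilde P$, the product of $f'(X_i)$ and the drift of $X_i$ is nonnegative. Also $(1+x^2)f''(x)\ge-6f(x)$, and the diffusion coefficients have linear growth. So there is a constant $C_0$ such that each $e^{C_0t}f(X_i(t))$, and hence $e^{C_0t}H(t)$, is a $\tilde P$-submartingale. Take $\eta_0$ so small that $e^{-C_0h}\ge\frac78$, and let
\[
p_+\doteq\tilde P(H(\varsigma)=2\eta),\qquad p_0\doteq\tilde P(\eta/2<H(\varsigma)<2\eta).
\]
Optional stopping gives $\frac78\eta\le\tilde EH(\varsigma)\le\frac12\eta+\frac32\eta(p_++p_0)$, so that
\begin{equation}\label{eq:pp}
p_++p_0\ge\tfrac14.
\end{equation}

Now let $i\le N$, and apply the It\^o--Tanaka formula to $\Phi_\eta(|X_i|)$ up to time $\tau_i\wedge\varsigma$. (For \eqref{eq:B}, apply it directly to $\Phi_\eta(X_i)$.) The local time term at $0$ is nonnegative. Write $\om=\om(|X_i|)$. As $\eta/2\le H\le2\eta$, the first order part of the drift is at least
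\[
\frac{\eta^{-1/2}(\om+\eta/2)}{\om+\eta}\quad\mbox{for \eqref{eq:A}},\qquad
\frac{\eta/2+c_0\eta^{-1/2}\om}{\om+\eta^{3/2}}\quad\mbox{for \eqref{eq:B}}.
\]
Both expressions are at least $c_0\eta^{-1/2}$. The diffusion coefficient is at most $(\om+\eta^\beta)/c_0$, and $|\Phi_\eta''|\le2(\om+\eta^\beta)^{-2}$, so the second order part is at least $-c_0^{-2}$. For small $\eta_0$ the drift is therefore at least $\frac12c_0\eta^{-1/2}$, and
\[
\tilde E[\tau_i\wedge\varsigma]\le\frac2{c_0}\sqrt\eta\,\Phi_\eta(1)=\frac h{16}.
\]
Thus $\tilde P(\tau_i\wedge\varsigma=h)\le\frac1{16}$. On the event that defines $p_0$ we have $\varsigma=h$, so $\tilde P(\tau_i\le\varsigma)\ge p_0-\frac1{16}$. By the submartingale property, $\tilde Ef(X_i(\varsigma))\ge\frac12f_*\tilde P(\tau_i\le\varsigma)$. Summing over $i\le N$,
\[
2\eta\ge\tilde EH(\varsigma)\ge32\eta\big(p_0-\tfrac1{16}\big).
\]
Hence $p_0\le\frac18$, and $p_+\ge\frac18$ by \eqref{eq:pp}. Now \eqref{eq:ent} and \eqref{eq:cost} give \eqref{eq:step}.
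\end{proof}

For $c>0$ let
\[
F_c\doteq\Big\{\nu:\sup_{t\le T}\il f,\nu(t)\ir\ge c\Big\},\qquad G_0\doteq\Big\{\nu:\sup_{t\le T}\il f,\nu(t)\ir>0\Big\}.
\]
The set $F_c$ is closed, $G_0$ is open, and $F_c\subset G_0$. If $P(\mu^n\in G_0)=0$ along a subsequence, then the rate function of any LDP must be infinite on $G_0$, which forces $\frac1n\log P(\mu^n\in F_c)\to-\infty$. So no LDP can hold if, for some $c,\veps>0$,
\begin{equation}\label{eq:nold}
P(\mu^n\in G_0)=0\mbox{ for infinitely many }n,\quad\mbox{and}\quad P(\mu^n\in F_c)\ge e^{-\veps n}\mbox{ for infinitely many }n.
\end{equation}

\subsection{Proof of Theorem \ref{thm:sharp}}

The coefficients in (a) and (b) are clearly bounded and Lipschitz. Since $\om(r)/r^2$ is nonincreasing, for $|x-y|\le1$ we have
\[
\om(|y|\wedge1)\le4\om(|x|\wedge1)+4\om(|x-y|),
\]
which gives \eqref{eq:struct} with $\Lambda=4$. Case (a) is \eqref{eq:A} and case (b) is \eqref{eq:B}, both with $\theta=0$. Case (c) is \eqref{eq:B} with $\theta=0$, $\om(r)=r$ and small $c_0,x_*$, after replacing each $W_i$ by $-W_i$ if $\sigma'(0)<0$.

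If all particles start at $0$, then $\mu^n=\delta_{\mathbf0}$ by uniqueness. If instead $x^n_1=x_*$ and the others start at $0$, then $H(0)=f_*/n$. In that case Lemma \ref{lem:cascade} gives, for each $\veps\in(0,T]$, a $c>0$ such that $P(\mu^n\in F_c)\ge e^{-\veps n}$ for all large $n$. Part 2 follows from \eqref{eq:nold}.

The second choice of initial data also satisfies Condition \ref{c:init} with $\xi_0=\delta_0$. So the upper bound in Theorem \ref{thm:bounds} gives $\inf_{F_c}I\le\veps$. As $\delta_{\mathbf0}\notin F_c$ and $\veps$ is arbitrary, part 1 follows. \hfill\qed

\subsection{Proof of Theorem \ref{thm:nold}}

We use the common noise to let the coefficients detect the value of $n$. For $n=8^l$, $l\ge1$, let $A_n\doteq[e^{T/(8n)},e^{T/(2n)}]$. The gap between $A_{8n}$ and $A_n$ has length at least $T/(16n)$. So there is a Lipschitz function $\psi:\R\to[0,1]$ that equals $0$ on $A_n$ when $l$ is odd and $1/n$ on $A_n$ when $l$ is even. Let $g:\R\to[0,1]$ be Lipschitz, with $g=0$ on $[0,T/4]$ and $g=1$ on $[T/2,T]$. Write $[z]$ for $z$ truncated to $[-e^T,e^T]$. In this subsection subscripts on $x$ denote coordinates in $\R^4$, and $f$ acts on the first coordinate. Take the initial point $(0,1,0,0)$ and
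\[
b(x,\mu)\doteq\Big(\il f,\mu\ir+g(x_4)\,\psi\big((x_2^2+x_3^2)^{1/2}\big),\,0,\,0,\,1\Big)^T,
\]
\[
\sigma(x)\doteq(\sin x_1,0,0,0)^T,\qquad\alpha(x)\doteq(0,-[x_3],[x_2],0)^T.
\]
For every particle $x_4=t$. By It\^o's formula $x_2^2+x_3^2=e^{t/n}$, and the truncation is never active. Thus, for $n=8^l$, the argument of $\psi$ lies in $A_n$ for all $t\in[T/4,T]$.

If $l$ is odd, the term $g\psi$ vanishes at all times. The first coordinates then stay at $0$, and $P(\mu^n\in G_0)=0$. If $l$ is even, the first coordinates are nonnegative, and on $[T/2,T]$ they solve \eqref{eq:B} with $s=\sin$, $\om(r)=r$ and $\theta=1/n$. In particular $H(T/2)\ge f_*/n$. Lemma \ref{lem:cascade}, applied from time $T/2$ with $\veps=T/2$, gives a $c>0$ such that $P(\mu^n\in F_{c/2})\ge e^{-nT/2}$ for all large even $l$. So \eqref{eq:nold} holds. \hfill\qed

\end{document}
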